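\documentclass[10pt]{article}

\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\PGO}{\mathrm{PGO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\slt}{\mathfrak{sl}_2}
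\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\TG}{\mathcal{TG}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\textbf{Geometrically Isospectral Hyperbolic \\ Manifolds and Their Volumes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that every finite volume hyperbolic orbifold of dimension at least three has arbitrarily large families of nonisometric covers with the same totally geodesic subspaces in every dimension, counted with multiplicity. If multiplicities are ignored, the volume ratio of two such covers can be arbitrarily large. We then prove that multiplicities prevent this: commensurable orientable hyperbolic manifolds with the same nonempty spectrum of totally geodesic hypersurfaces have the same volume. No congruence hypothesis is needed.
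\end{abstract}

\section{Introduction}

The Laplace spectrum and the length spectrum of a closed hyperbolic manifold do not determine the manifold, but each determines its volume. This paper treats both halves of that statement for the \textbf{geometric spectrum}, which records totally geodesic subspaces of higher dimension.

McReynolds and Reid \cite{McR} introduced this invariant for $3$--manifolds. They proved that arithmetic $3$--manifolds with the same nonempty set of totally geodesic surfaces are commensurable, and Meyer \cite{Meyer} extended this to standard arithmetic manifolds of higher dimension (see \S\ref{SS:Prelim}).

In the other direction, \cite{McR} constructs two kinds of pairs of covers of a $3$--manifold. Pairs of the first kind are nonisometric and have the same surfaces with multiplicity. Pairs of the second kind have the same surfaces without multiplicity, and arbitrarily large volume ratio. McReynolds, Meyer, and Stover \cite[Thms 1.1 and 5.3]{MMS} give the analogous statements in dimension $m\ge4$, for orientable subspaces of dimension at least two. For the first kind they assume that the field of definition is not $\Q$. They also point out that the pairs of the first kind have equal volumes, and that no general explanation for this is known \cite[\S1]{MMS}.

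Let $M=\Gamma\backslash\Hy^m$ be a finite volume hyperbolic manifold. A \textbf{totally geodesic subspace} of dimension $n$, where $1\le n<m$, is a $\Gamma$--orbit of copies $P\subset\Hy^m$ of $\Hy^n$ for which $X=\mathrm{Stab}_\Gamma(P)\backslash P$ has finite volume. We allow $X$ to be nonorientable. Set
\[
\TG_n(M)=\{\text{isometry classes of the $n$--dimensional $X$, with multiplicity}\}.
\]
Write $\TG(M)$ for the union over all $n$, and $\mathrm{TG}(M)$ for the underlying set. As in \cite{MMS}, manifolds are \textbf{geometrically isospectral} if they have the same $\TG$, and \textbf{geometrically equivalent} if they have the same $\mathrm{TG}$.

\begin{thm}\label{thmA}
Let $M$ be a finite volume hyperbolic $m$--orbifold with $m\ge3$.
\begin{itemize}
\item[(a)] For every $n$, there are $n$ pairwise nonisometric finite manifold covers of $M$ that are geometrically isospectral. If $M$ is closed, they are also Laplace isospectral.
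\item[(b)] There are finite manifold covers $M_j,N_j$ of $M$ with $\mathrm{TG}(M_j)=\mathrm{TG}(N_j)$ and $\Vol(M_j)/\Vol(N_j)\to\infty$.
\end{itemize}
\end{thm}

This removes the hypothesis on the field of definition, which excluded all noncompact arithmetic orbifolds with $m\ge4$. It also replaces pairs by large families and includes closed geodesics. Our second theorem explains the equality of volumes, and shows that (a) and (b) cannot be merged when $M$ contains a totally geodesic hypersurface.

\begin{thm}\label{thmB}
Let $M_1,M_2$ be commensurable, orientable, finite volume hyperbolic $m$--manifolds with $m\ge3$. If $\TG_{m-1}(M_1)=\TG_{m-1}(M_2)\ne\emptyset$, then $\Vol(M_1)=\Vol(M_2)$.
\end{thm}

Combining this with \cite[Thm 1.1]{McR} and \cite[Thm C]{Meyer} gives the following.

\begin{cor}
If two orientable standard arithmetic hyperbolic $m$--manifolds, $m\ge3$, have the same $\TG_n$ for all $n\ge2$, then they have the same volume.
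\end{cor}

Commensurability cannot be dropped for nonarithmetic manifolds. Infinitely many twist knot complements have a thrice-punctured sphere as their only totally geodesic surface \cite{LP}. Note also that Theorem \ref{thmB} uses nonorientable hypersurfaces, when there are any. It says nothing about nonstandard arithmetic manifolds, which contain no hypersurfaces (see Remark 2).

Our proofs do not rely on \cite{MMS}, and in even dimensions a different mechanism is necessary. The method of \cite{MMS} looks for a regular cover to which every totally geodesic subspace lifts homeomorphically. In a closed orientable arithmetic manifold of even dimension, every element of the fundamental group fixes a rational spacelike vector. It therefore lies in a hypersurface group, so only the trivial cover has this property. (In the arXiv version of \cite{MMS}, the proof of Lemma 5.2 appears to overlook case (S1) of Proposition 4.3.) Theorem \ref{thmA} confirms the statements of \cite{MMS} in these dimensions. It also covers the Weil restriction subspaces found later in \cite{BBKS}.

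\section{Notation and Overview}

We first fix notation, then outline the two proofs.

\subsection{Preliminaries}\label{SS:Prelim}

Throughout, $N=m+1\ge4$. For a quadratic space $(V,q)$ we write $q(v)=(v,v)$, and $r_v$ is the reflection in $v$. The group of similitudes modulo scalars is $\PGO(V)$, and $\Omega\subset\SO$ is the kernel of the spinor norm. If $V$ is real of signature $(m,1)$, then $\mathrm{Isom}(\Hy^m)=\PGO(V)$, which we may identify with a subgroup of index two in $\Or(V)$.

Let $k\subset\R$ be totally real, and let $V$ be a quadratic space over $k$ of signature $(m,1)$ that is positive definite at the other real places. A manifold is \textbf{standard arithmetic} if its fundamental group is commensurable, up to conjugacy, with the group of integral isometries of such a $V$. An arithmetic manifold contains a totally geodesic hypersurface if and only if it is standard; see, e.g., \cite{FLMS}.

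We use two elementary facts.
\begin{itemize}
\item[(F1)] Let $\Gamma'$ have finite index in a torsion-free lattice $\Gamma$, and let $\Lambda=\mathrm{Stab}_\Gamma(P)$. The subspaces of $\Gamma'\backslash\Hy^m$ lying over $\Lambda\backslash P$ correspond to the $\Lambda$--orbits on $\Gamma/\Gamma'$. An orbit with stabilizer $\Lambda'$ gives a subspace isometric to $\Lambda'\backslash P$.
\item[(F2)] Let $K\subset\R$ be a field and let $\Delta\subset\GL_n(K)$ be absolutely irreducible. If $g\in\GL_n(\R)$ conjugates $\Delta$ into $\GL_n(K)$, then $g$ is a multiple of a $K$--rational matrix, by Schur's lemma. By Borel density, this applies to lattices in $\Or(n-1,1)$ for $n\ge3$.
\end{itemize}

\subsection{Strategy of Proof: Constructing covers}

We reduce $\Gamma$ modulo $p^2$. The kernel of the further reduction modulo $p$ is the Lie algebra $\so_N(\F_p)$, and each of its subspaces $\fc$ defines a cover. The stabilizer of a totally geodesic subspace commutes with a nonscalar matrix. So if any two independent elements of $\fc$ have scalar commutant, such a stabilizer meets each conjugate of $\fc$ in at most a line. The comparison of covers then involves only conjugacy classes of elements, as in the methods of Sunada \cite{Sunada} and of \cite{LMNR}. Step 1 makes this precise, and Step 2 constructs the subspaces.

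\subsection{Strategy of Proof: Recovering the volume}

The main case is the standard arithmetic one. Step 3 shows that the hypersurface spectrum determines certain counts attached to a vector $u$ and a $\fp$--adic isometry $\gamma$ fixing $u$. For congruence manifolds these counts are orbital integrals. As $\gamma\to1$, the volume appears as the constant term of their Shalika germ expansion.

For noncongruence manifolds, the counts also depend on how the hypersurface defined by $u$ meets the congruence kernel, which is infinite and poorly understood. Step 4 finds hypersurfaces that account for all of this kernel except a fixed finite quotient. That quotient does not affect the constant term.

\section{Step 1: Comparing covers}\label{S:compare}

Let $M$ be as in Theorem \ref{thmA}. By rigidity, its fundamental group can be conjugated in $\Or(m,1)$ to have entries in a number field $K\subset\R$. Let $\Gamma$ be generated by the squares in a torsion-free subgroup of finite index. Then $\Gamma$ has finite index and lies in $\Omega(K)$.

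The strong approximation theorem of Weisfeiler and Nori \cite{Weisfeiler,Nori} says that a finitely generated Zariski dense subgroup of $\mathbf{L}(\Q)$, for $\mathbf{L}$ semisimple and simply connected, is dense in $\prod_{p\notin T}\mathbf{L}(\Z_p)$ for some finite set $T$. Apply it to the simply connected cover of the Zariski closure of $\Gamma$ in $\mathrm{Res}_{K/\Q}\SO$. Then restrict to primes that split completely in a sufficiently large number field. We obtain an infinite set $\mathcal{P}$ of primes $p\equiv1\bmod4$, with embeddings $K\to\Q_p$, such that
\begin{equation}\label{E:SA}
\Gamma\text{ is dense in }\prod_{p\in\mathcal{P}}\Omega(\Z_p).
\end{equation}
We assume that all $p\in\mathcal{P}$ are large in terms of $m$.

Fix $p\in\mathcal{P}$. In \S\S\ref{S:compare}--\ref{S:proofA}, $V=\F_p^N$ carries the reduction of the form, which is split, and $\fg=\so(V)$. Let $\rho\colon\Gamma\to G$ be reduction modulo $p^2$, where $G$ is the image. We identify $\fg$ with the kernel of $G\to\Omega(V)$ by $X\mapsto1+pX$. Conjugacy in $\fg$ means conjugacy under $\Omega(V)$. For a subspace $\fc\subset\fg$, put $\Gamma_\fc=\rho^{-1}(\fc)$ and $M_\fc=\Gamma_\fc\backslash\Hy^m$.

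Call $\fc$ a \textbf{Schur subspace} if, for any two linearly independent elements of $\fc$, only scalars in $\End(V)$ commute with both. A \textbf{geodesic subgroup} is the stabilizer in $\Gamma$ of a copy of $\Hy^n$ with $1\le n<m$.

\begin{lemma}\label{L:comm}
Let $\Lambda$ be a geodesic subgroup and $\fl=\rho(\Lambda)\cap\fg$. Some nonscalar self-adjoint $B\in\End(V)$ commutes with $\fl$. In particular, $\fl$ meets each conjugate of a Schur subspace in dimension at most one.
\end{lemma}

\begin{proof}
The group $\Lambda$ commutes with a nontrivial orthogonal projection of $\R^{m,1}$. The self-adjoint matrices commuting with $\Lambda$ are defined by linear equations over $K$, so they form a space of dimension at least two over $\Q_p$. Its integral points are a direct summand of $M_N(\Z_p)$. Hence one of them has nonscalar reduction $B$. If it commutes with an element congruent to $1+pX$ modulo $p^2$, then $[X,B]=0$.
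\end{proof}

\begin{prop}\label{P:criteria}
Let $\fc,\fc'$ be Schur subspaces.
\begin{itemize}
\item[(a)] Suppose some bijection $\fc\to\fc'$ sends each element to a conjugate. Then $\Gamma/\Gamma_\fc$ and $\Gamma/\Gamma_{\fc'}$ have the same permutation character, and they are isomorphic $\Lambda$--sets for every geodesic subgroup $\Lambda$.
\item[(b)] Suppose that $\fc'\subset\fc$, that $\dim\fc=3$, and that every element of $\fc$ is conjugate into $\fc'$. Suppose also that some isotropic $v\in V$ has $Xv\neq0$ for all nonzero $X\in\fc$. Then $\mathrm{TG}(M_\fc)=\mathrm{TG}(M_{\fc'})$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $\Lambda$, and let $\fl$ and $B$ be as in Lemma \ref{L:comm}. The stabilizers in $\rho(\Lambda)$ of the points of $G/\fc$ are the groups $\fl\cap g\fc g^{-1}$. They are cyclic, and the same holds for $\fc'$.

(a) The characters agree because $\fc$ and $\fc'$ meet each conjugacy class of $G$ in the same number of elements. Thus a cyclic subgroup of $\rho(\Lambda)$ has equally many fixed points on the two sets. A noncyclic subgroup has none. By Burnside's theorem on marks, the $\rho(\Lambda)$--sets are isomorphic.

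(b) By (F1), it suffices to show that the same stabilizers occur for $\fc$ and $\fc'$. A line in $\fl$ occurs exactly when it is conjugate into $\fc$, or equivalently into $\fc'$. It remains to show that $0$ occurs for $\fc$, since it then occurs for $\fc'$. For this we find a conjugate $B'$ of $B$ such that $X\mapsto[X,B']$ is injective on $\fc$.

Choose an isotropic $v'$ with $(v,v')=1$. As $B$ is not scalar, $(Bw,w)\ne0$ for some isotropic $w$. The group $\Omega(V)$ is transitive on nonzero isotropic vectors, so we may assume $(Bv',v')\neq0$. For a nonzero square $t$, let $a_t\in\Omega(V)$ multiply $v$ by $t$ and $v'$ by $t^{-1}$, and fix their orthogonal complement. Then $t^{-2}a_tBa_t^{-1}$ is a polynomial of degree at most $4$ in $t^{-1}$. Its constant term is a nonzero multiple of $E\colon w\mapsto(w,v)v$. Since
\[
[X,E]w=(w,v)Xv+(w,Xv)v,
\]
the map $X\mapsto[X,E]$ is injective on $\fc$. So some $3\times3$ minor of $X\mapsto[X,t^{-2}a_tBa_t^{-1}]$ is a nonzero polynomial of degree at most $12$ in $t^{-1}$. For $p>25$, it is nonzero at some square $t$.
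\end{proof}

To distinguish covers we use the next lemma. Let $\overline{\Gamma}_\fc$ be the closure of $\Gamma_\fc$ in $\Omega(\Z_p)$.

\begin{lemma}\label{L:noniso}
Suppose the form $\tr(XY)$ is nondegenerate on $\fc$ and on $\fc'$. Let $\Delta,\Delta'$ be finite index subgroups of $\Gamma$ with closures $\overline{\Gamma}_\fc,\overline{\Gamma}_{\fc'}$ in $\Omega(\Z_p)$. If $\Delta\backslash\Hy^m$ and $\Delta'\backslash\Hy^m$ are isometric, then some similitude of $V$ conjugates $\fc$ to $\fc'$.
\end{lemma}

\begin{proof}
By (F2), some $K$--rational similitude $g$ conjugates $\Delta$ to $\Delta'$, and hence $\overline{\Gamma}_\fc$ to $\overline{\Gamma}_{\fc'}$. We have $\log\overline{\Gamma}_\fc=pA$, where $A\subset\so(\Z_p)$ is the preimage of $\fc$. Define $A'$ similarly, so that $gAg^{-1}=A'$.

Let $A_0$ be a direct summand of $\so(\Z_p)$ lifting $\fc$. It is unimodular for the trace form, so $A=A_0\oplus pA_0^\perp$ and the dual lattice is $A^*=A_0\oplus p^{-1}A_0^\perp$. Therefore $\so(\Z_p)=A^*\cap p^{-1}A$, and likewise for $A'$. It follows that $g$ normalizes $\so(\Z_p)$, and so also the associative algebra $M_N(\Z_p)$ that it generates. After scaling, $g\in\GL_N(\Z_p)$, and we reduce modulo $p$.
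\end{proof}

\section{Step 2: Constructing Schur subspaces}

We will use the following test. If $H$ is diagonal with distinct entries, and the graph of nonzero off-diagonal entries of $Y$ is connected, then only scalars commute with both $H$ and $Y$.

\begin{prop}\label{P:nested}
There are Schur subspaces $\fc'\subset\fc$ as in Proposition \ref{P:criteria}(b) with $\dim\fc'=2$.
\end{prop}

\begin{proof}
Case 1: $N$ is odd or $4\mid N$. Let $e,h,f$ be the usual basis of $\slt(\F_p)$. If $N$ is odd, take $V=\Sym^{N-1}\F_p^2$ and let $\iota\colon\slt\to\fg$ be the natural action. Its invariant form is similar to the given one. If $N=2n$ with $n$ even, take $V=\Sym^{n-1}\F_p^2\otimes\F_p^2$ with the product of the two symplectic forms, and let
\begin{equation}\label{E:tensor}
\iota(X)=X\otimes1+n\,(1\otimes X).
\end{equation}
In both cases $\iota$ is linear and equivariant for a homomorphism $\SL_2(\F_p)\to\Omega(V)$. Put $\fc=\iota(\slt)$ and $\fc'=\iota(\langle e,f\rangle)$. The plane $\langle e,f\rangle$ meets every $\SL_2(\F_p)$--class, because it contains all multiples of $e$ and elements of every determinant.

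In the standard weight basis, $\iota(h)$ is diagonal with distinct entries. The matrices $\iota(e)$ and $\iota(f)$ have disjoint supports, and each has a connected graph. Over $\overline{\F}_p$, every plane in $\slt$ is conjugate to some $\langle h,\alpha e+\beta f\rangle$. So $\fc$ is Schur.

For $N$ odd, let $v$ be a vector of weight $2$. Otherwise let $v$ be the product of a highest and a lowest weight vector. Then $v$ is isotropic, and $\iota(e)v,\iota(h)v,\iota(f)v$ are nonzero and have different weights.

Case 2: $N=2n$ with $n\ge3$ odd. Write $V=U\oplus U^*$ with $U=\F_{p^n}=\F_p(\omega)$. Let $W=\langle1,\omega,\omega^2\rangle$ and $W'=\langle1,\omega\rangle$. For $a\in W$ define $A(a)\in\End(U)$ by $x\mapsto ax^p$. For $a\neq0$ its characteristic polynomial is $t^n-\Nm(a)$. Given a linear map $\phi$ from $W$ to the skew maps $U^*\to U$, put
\[
\iota(a)=\begin{pmatrix}A(a)&\phi(a)\\0&-A(a)^*\end{pmatrix},\qquad\fc=\iota(W),\qquad\fc'=\iota(W').
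\]
The vector $v=1\in U$ is isotropic, and $\iota(a)v=a$.

Let $a\ne0$. Since $n$ is odd, $A(a)$ and $-A(a)^*$ have no common eigenvalue. So the equation $A(a)T+TA(a)^*=\phi(a)$ has a unique solution $T_a$, and it is skew. Hence a unipotent element conjugates $\iota(a)$ to its block diagonal part.

Suppose $\Nm(a)=\Nm(b)$. By Hilbert's Theorem 90, multiplication by some $x\in\F_{p^n}^\times$ conjugates $A(a)$ to $A(b)$. Scaling $x$ by $\F_p^\times$, we make $\Nm(x)$ a square, and then the induced isometry of $V$ lies in $\Omega(V)$. Thus the class of $\iota(a)$ depends only on $\Nm(a)$. For $c\in\F_p^\times$, the smooth plane curve $\Nm(x+y\omega)=cz^n$ has an $\F_p$--point by Weil's bound, and this point has $z\ne0$. So $\Nm(W')=\F_p$, and every element of $\fc$ is conjugate into $\fc'$.

It remains to choose $\phi$. Let $a,b\in W$ be independent. Then $\omega$ has degree at most two over $\F_p(b/a)$, so $\F_p(b/a)=\F_{p^n}$ as $n$ is odd. Since $A(b)A(a)^{-1}$ is multiplication by $b/a$, the maps $A(a),A(b)$ generate $\End(U)$. As a module for the pair $\iota(a),\iota(b)$, the space $V$ is therefore an extension of two nonisomorphic absolutely simple modules. Its endomorphisms are scalar unless the extension splits, that is, unless $T_a=T_b$. For a given plane $\langle a,b\rangle$, this happens for a proportion $p^{-n(n-1)/2}\le p^{-3}$ of the maps $\phi$. There are only $p^2+p+1$ planes in $W$, so some $\phi$ makes $\fc$ Schur.
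\end{proof}

\begin{prop}\label{P:pair}
There are Schur subspaces $\fc^+,\fc^-$ as in Proposition \ref{P:criteria}(a) on which the trace form is nondegenerate, and which are not conjugate by any similitude of $V$.
\end{prop}

\begin{proof}
Case 1: $N=4$. Let $\fc^\pm$ be the image of $\iota_\pm(X)=X\otimes1\pm2(1\otimes X)$. These are Schur by the argument following \eqref{E:tensor}. As $p\equiv1\bmod4$, each $X\in\slt(\F_p)$ is $\SL_2(\F_p)$--conjugate to $-X$. So $\iota_+(X)$ is conjugate to $\iota_-(X)$. We have
\[
\tr\big(\iota_\pm(X)\iota_\pm(Y)\big)=10\tr(XY),\qquad
\tr\big(\iota_\pm(X)\iota_\pm(Y)\iota_\pm(Z)\big)=(2\pm16)\tr(XYZ),
\]
and $\tr(XYZ)$ is a nonzero alternating form on $\slt$. A conjugation from $\fc^+$ to $\fc^-$ would induce an isometry of $\slt$, which has determinant $\pm1$. This would force $18=\pm14$ in $\F_p$, which is false.

Case 2: $N\ge5$. Let $\mathfrak{t}\oplus\mathfrak{n}$ be the upper triangular Borel subalgebra in a split basis. Let $r=\dim\mathfrak{t}\geq2$ and $\nu=\dim\mathfrak{n}>r$. Choose $H,H'\in\mathfrak{t}$ such that $H$ has distinct eigenvalues, the ratios $\alpha(H')/\alpha(H)$ are distinct for the $\nu$ positive roots $\alpha$, and the trace form is nondegenerate on $\langle H,H'\rangle$. A generic integral choice works for all large $p$.

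There are $(p-1)^rp^{\nu-r}$ elements $Z\in\mathfrak{n}$ whose simple root coordinates are all nonzero. For each, $\fc_Z=\langle H,H'+Z\rangle$ is Schur by our test, and has nondegenerate trace form.

Consider a nonzero element $T+yZ\in\fc_Z$, where $T=xH+yH'$. At most one positive root vanishes on $T$. Conjugating by root subgroups in order of height, we remove the component of every root that does not vanish on $T$. The element is thus conjugate to $T$ if $T$ is regular, and to some $T+be_\alpha$ if $\alpha(T)=0$. In the second case, the coroot of $\alpha$ lets us multiply $b$ by any nonzero square. So, as $Z$ varies, there are at most three possibilities for the conjugacy classes along each of the $\nu$ singular lines. Hence there is a set of at least $3^{-\nu}(p-1)^rp^{\nu-r}$ elements $Z$ within which all the bijections $T+yZ\mapsto T+yZ'$ preserve conjugacy classes.

Now fix $Z$, and suppose that a similitude $g$ conjugates $\fc_Z$ to $\fc_{Z'}$. The diagonal part of $g^{-1}Hg\in\fc_Z$ is a rearrangement of $H$, so there are at most $N!$ possibilities for $g^{-1}Hg$. The centralizer of $H$ in $\PGO(V)$ has order $(p-1)^r$, and $\fc_{Z'}$ determines $Z'$. So there are at most $N!(p-1)^r$ such $Z'$. For large $p$, our set therefore contains two elements whose subspaces are not conjugate.
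\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{S:proofA}

\begin{proof}[Proof of Theorem \ref{thmA}]
For (b), take $\fc'\subset\fc$ from Proposition \ref{P:nested}. The manifolds $M_{\fc'}$ and $M_\fc$ are geometrically equivalent by Proposition \ref{P:criteria}(b). Their volume ratio is $p$, which can be any prime in $\mathcal{P}$.

For (a), choose distinct $p_1,\dots,p_n\in\mathcal{P}$, and subspaces $\fc_i^\pm$ for $p_i$ as in Proposition \ref{P:pair}. For $\epsilon\in\{\pm\}^n$, let $\Gamma_\epsilon$ be the intersection of the groups $\Gamma_{\fc_i^{\epsilon_i}}$. By \eqref{E:SA}, the $\Gamma$--set $\Gamma/\Gamma_\epsilon$ is the product of the sets $\Gamma/\Gamma_{\fc_i^{\epsilon_i}}$. By Proposition \ref{P:criteria}(a), its permutation character is independent of $\epsilon$, and so is its restriction to any geodesic subgroup. The $2^n$ covers are thus geometrically isospectral by (F1). When $M$ is closed they are Laplace isospectral by \cite{Sunada}. Finally, \eqref{E:SA} shows that the closure of $\Gamma_\epsilon$ in $\Omega(\Z_{p_i})$ is $\overline{\Gamma}_{\fc_i^{\epsilon_i}}$. So the covers are pairwise nonisometric by Lemma \ref{L:noniso}.
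\end{proof}

\section{Step 3: Counts determined by the hypersurfaces}\label{S:counts}

We turn to Theorem \ref{thmB}. In this section and the next, the $M_i=\Gamma_i\backslash\Hy^m$ are commensurable, orientable, and standard arithmetic, and $V$ is a quadratic space over $k$ as in \S\ref{SS:Prelim}. Fix an $\cO_k$--lattice $L_0\subset V$ and a vector $v_0\in L_0$ with $q(v_0)\ne0$. Let $\Gamma_0\subset\PGO(V)(k)$ be the image of the stabilizer of $L_0$ in $\Spin(V)(k)$. After conjugation, each $\Gamma_i$ is commensurable with $\Gamma_0$, and so lies in $\PGO(V)(k)$ by (F2). Put $d=[\Gamma_0:\Gamma_0\cap\Gamma_1\cap\Gamma_2]$.

For a finite set $S$ of primes of $k$, let $\cO_S$ be the ring of $S$--integers, $k_S=\prod_{\fp\in S}k_\fp$, and $L=\cO_SL_0$. Let $\Sigma\subset\PGO(V)(k)$ be the image of the group of similitudes that preserve $L$. It is finitely generated \cite[Thm 5.11]{PR}. Choose $S$ so large that:
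\begin{itemize}
\item[(S1)] $\cO_S$ is principal, $L$ is unimodular, $2q(v_0)\in\cO_S^\times$, and $\Gamma_1,\Gamma_2\subset\Sigma$;
\item[(S2)] every unimodular $\cO_S$--lattice in $V$ is an $\SO(V)(k)$--translate of $L$;
\item[(S3)] every prime outside $S$ has residue characteristic greater than $8N\cdot d!$.
\end{itemize}
Condition (S2) can be met because class numbers are finite \cite[Thm 5.1]{PR}.

A vector $u\in V(k)$ is \textbf{spacelike} if $q(u)>0$. It defines a hyperplane $P_u$, and hence a hypersurface in each $M_i$. We identify the stabilizer of the line $ku$ in $\PGO(V)$ with $\Or(u^\perp)$ by choosing representatives that fix $u$. Both $\Spin(V)$ and $\Spin(u^\perp)$ satisfy strong approximation: their rational points are dense in their finite adelic points \cite[Thm 7.12]{PR}.

\subsection{Recognizing a family of hypersurfaces}

\begin{lemma}\label{L:family}
For $i=1,2$, let $u_i$ be spacelike, and let $\Lambda_i$ be the stabilizer of $P_{u_i}$ in one of the groups $\Gamma_1,\Gamma_2$. Suppose that $\Lambda_1\backslash P_{u_1}$ and $\Lambda_2\backslash P_{u_2}$ are isometric. Then:
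\begin{itemize}
\item[(a)] $\Lambda_2=s\Lambda_1s^{-1}$ for a $k$--rational similitude $s\colon u_1^\perp\to u_2^\perp$;
\item[(b)] $P_{u_2}$ is a $\Sigma$--translate of $P_{u_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Lift the isometry to $P_{u_1}\to P_{u_2}$ and extend it to $\Hy^m$. An isometry of a hyperplane has a unique orientation preserving extension, so the resulting map conjugates $\Lambda_1$ to $\Lambda_2$. Now (F2) gives (a).

For (b), scale each $u_i$ to be primitive in $L$. We claim that the $\cO_S$--span of $\{\gamma-\gamma^{-1}:\gamma\in\Lambda_i\}$ is $\fh_i=\{X\in\so(L):Xu_i=0\}$. Since $u_i$ is primitive, the representative of $\gamma$ fixing $u_i$ preserves $L$. So the span lies in $\fh_i$.

Let $\fp\notin S$, and let $\ell$ be a linear form on $\fh_i/\fp\fh_i$ that kills the span. Take $X\in\fh_i$ and put $n=2\cdot d!$. If $t\in\cO_\fp$ and $\det(1-t^2X^2)$ is a unit, then $c_t=(1+tX)(1-tX)^{-1}$ lies in $\SO(L_\fp)$ and fixes $u_i$. By strong approximation, $c_t^2$ is a $\fp$--adic limit of elements of $\Gamma_0$ fixing $u_i$. Hence $c_t^n$ is a limit of elements of $\Lambda_i$. The rational function $\ell(c_t^n-c_t^{-n})$ has numerator of degree at most $2nN$, and it vanishes at all but $2N$ points of the residue field. By (S3) it is identically zero. Its derivative at $0$ is $4n\ell(X)$, so $\ell=0$. This proves the claim.

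The trace form on $\so(L)=\bigwedge^2L$ is unimodular, and $\fh_i$ is the orthogonal complement of the primitive sublattice $u_i\wedge L$. Thus $\fh_i$ has discriminant $q(u_i)^{m-1}$ up to units. By the claim, $s$ conjugates $\fh_1$ to $\fh_2$. Therefore $\varepsilon=q(u_2)/q(u_1)$ lies in $\cO_S^\times$.

Let $\mu$ be the multiplier of $s$. Comparing determinants gives $\varepsilon\equiv\mu^m$ modulo squares. It follows that some similitude $g$ of $V$ with multiplier $\varepsilon$ sends $u_1$ to $u_2$. Indeed, for even $m$ the element $\varepsilon$ is a square and we use Witt's theorem, and for odd $m$ we extend a multiple of $s$. The lattice $gL$ is unimodular, so $\sigma gL=L$ for some $\sigma\in\SO(V)(k)$ by (S2). Then $\sigma g\in\Sigma$, and $u=\sigma gu_1$ is primitive in $L$ with $q(u)=q(u_2)$.

It remains to move $u$ to $u_2$ by $\SO(L)$. By Witt's theorem over $k$ and over $\cO_\fp$, we have $u_2=\tau u=\kappa_\fp u$ with $\tau\in\SO(V)(k)$ and $\kappa_\fp\in\SO(L_\fp)$ for $\fp\notin S$. We may take $\tau$ to have trivial spinor norm, since $\SO(u^\perp)(k)$ and $\SO(V)(k)$ have the same spinor norms \cite[101:8]{OMeara}. We may do the same for $\kappa_\fp$, since $u^\perp\cap L_\fp$ contains a unimodular plane. Take $\kappa_\fp=\tau$ for almost all $\fp$. By strong approximation, some $\eta\in\Omega(u^\perp)(k)$ is so close to $(\tau^{-1}\kappa_\fp)_\fp$ that $\tau\eta\in\SO(L)$. As $\tau\eta u=u_2$, this proves (b).
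\end{proof}

\subsection{The arithmetic completion}

Let $\hS$ be the completion of $\Sigma$ with respect to the finite index subgroups of $\Gamma_0$. Let $\mathcal{G}$ be the closure of $\Sigma$ in $\PGO(V)(k_S)$. Compact open subgroups of $\mathcal{G}$ meet $\Sigma$ in groups commensurable with $\Gamma_0$, so there is an exact sequence of locally compact groups
\[
1\longrightarrow C\longrightarrow\hS\stackrel{\pi}{\longrightarrow}\mathcal{G}\longrightarrow1
\]
with $C$ profinite. We call $C$ the \textbf{congruence kernel}; here it includes the contribution of the primes outside $S$. By strong approximation, $\mathcal{G}$ contains the image $G^+$ of $\Spin(V)(k_S)$, which is open and of finite index in $\PGO(V)(k_S)$.

For a vector $u\in V(k_S)$ with $q(u)\in k_S^\times$, let $H_u^+\subset G^+$ be the image of $\Spin(u^\perp)(k_S)$. If $u$ is rational and spacelike, let $\Sigma_u$ be the stabilizer of $P_u$ in $\Sigma$, let $\hS_u$ be its closure in $\hS$, and let $C_u=C\cap\hS_u$. Then $\pi(\hS_u)$ contains $H_u^+$ with finite index.

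The group $\hS$ acts transitively on $\Xi_i=\Sigma/\Gamma_i$. The stabilizer $\hG_x$ of $x\in\Xi_i$ is compact and open, and its Haar measure is inversely proportional to $\Vol(M_i)$. For $\gamma\in H_u^+$, choose a lift $\wt\gamma\in\hS_u$ and define
\[
\psi_i(u,\gamma)=\#\{x\in\Xi_i:\wt\gamma x\in C_ux\}.
\]
This does not depend on the lift. An element of $\mathcal{G}$ or of $\so(V)(k_S)$ is \textbf{regular elliptic} if it is regular semisimple with compact centralizer. For such $\gamma$, only finitely many $x$ satisfy $\gamma\in\pi(\hG_x)$, so $\psi_i(u,\gamma)$ is finite.

\subsection{Local choices}\label{SS:local}

We fix $u_0\in V(k_S)$, $a\in G^+$, and $Y_0\in\so(u_0^\perp)(k_S)$, one prime $\fp\in S$ at a time.

If $V_\fp$ is isotropic, choose a hyperbolic plane containing $v_0$. Let $a$ act on it with eigenvalues $t^{\pm2}$, where $|t|\ne1$, and trivially on its complement. Let $u_0$ be an anisotropic vector in that complement. If $V_\fp$ is anisotropic, let $a=1$ and let $u_0\ne0$ be orthogonal to $v_0$. Then $a\in H_{u_0}^+$ and $r_{v_0}ar_{v_0}=a^{-1}$. The powers of $a$ are unbounded in every noncompact simple factor of $G^+$, including both factors when $N=4$ and $V_\fp$ is split.

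A $\fp$--adic quadratic space of even dimension at least four is an orthogonal sum of anisotropic planes. To see this, choose nontrivial discriminants with the right product, and scale one plane to adjust the Hasse invariant. So for odd $N$, the space $V_\fp$ is the sum of $k_\fp u_0$ and anisotropic planes. For even $N$, it is a sum of anisotropic planes, one of which contains $u_0$. Indeed, we need $z\in u_0^\perp$ with $q(z)$ outside at most two of the square classes. There are at least four classes, and $u_0^\perp$ represents all but at most one.

Let $Y_0$ kill the summand containing $u_0$, and act on the other planes by nonzero skew maps with distinct determinants. Every element of $\so(u_0^\perp)(k_S)$ with the same characteristic polynomial as $Y_0$ is regular elliptic in $\so(V)(k_S)$.

The image of $H_{u_0}^+$ in $\PGO(u_0^\perp)(k_S)$ is normal and of finite index. Let $\cY$ be the finite list of elements $\tau Y_0\tau^{-1}$, where $\tau$ runs over coset representatives. Let $b$ be a positive integer divisible by every prime in $S$. For large $j$, the elements $\exp(b^{2j}Y)$ with $Y\in\cY$ lie in $H_{u_0}^+$ and are regular elliptic. We consider only such $j$.

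\begin{prop}\label{P:counts}
Suppose $\TG_{m-1}(M_1)=\TG_{m-1}(M_2)$. Let $h\in G^+$, and let $u\in V(k)\cap k_S^\times hu_0$ be spacelike. Then
\[
\sum_{Y\in\cY}\psi_i\big(u,h\exp(b^{2j}Y)h^{-1}\big)
\]
is the same for $i=1$ and $i=2$.
\end{prop}

\begin{proof}
Write $\gamma_Y=h\exp(b^{2j}Y)h^{-1}$. The $\Sigma_u$--orbits on $\Xi_i$ correspond to the hypersurfaces of $M_i$ that come from $\Sigma$--translates of $P_u$. The orbit of $x$ gives $X_x=\Lambda_x\backslash P_u$, where $\Lambda_x=\Sigma_u\cap\hG_x$. By Lemma \ref{L:family}(b) and the hypothesis, the two resulting families of hypersurfaces are in isometry preserving bijection.

Let $K_x=\pi(\hS_u\cap\hG_x)$, which is the closure of $\Lambda_x$ in $\Or(u^\perp)(k_S)$. The point $x$ is counted by $\psi_i(u,\gamma)$ exactly when $\gamma\in K_x$. So the orbit of $x$ contributes
\[
\frac{1}{\vol(\hS_u\cap\hG_x)}\sum_{Y\in\cY}\int_{\hS_u}\mathbf{1}_{K_x}\big(\pi(g)^{-1}\gamma_Y\pi(g)\big)\,dg
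\]
to the sum, where $\vol$ is Haar measure on $\hS_u$. The first factor is proportional to $\Vol(X_x)$. Split the integral over the cosets of $H_u^+$ in $\pi(\hS_u)$, and use the definition of $\cY$. The contribution becomes
\[
\kappa\,\Vol(X_x)\int_{\PGO(u^\perp)(k_S)}\mathbf{1}_{K_x}(g\gamma_{Y_0}g^{-1})\,dg,
\]
where $\kappa$ is independent of $i$ and $x$. This expression is unchanged when $\Lambda_x$ is conjugated by a similitude of $u^\perp$. By Lemma \ref{L:family}(a), it depends only on the isometry class of $X_x$.
\end{proof}

\section{Step 4: Hypersurfaces and the congruence kernel}

Let $C^\flat$ be the intersection of the open subgroups of $C$ that are normal in $\hS$. By compactness, every open subgroup of $C$ containing $C^\flat$ contains one of them. If $C_1$ is one of them and $e=|C/C_1|\cdot|\Aut(C/C_1)|$, then
\begin{equation}\label{E:power}
(cg)^e\in C_1g^e\qquad\text{for all }c\in C,\ g\in\hS.
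\end{equation}
Indeed, put $n=|\Aut(C/C_1)|$. Then $g^n$ centralizes $C/C_1$ and $(cg)^n\in Cg^n$. We will also use that $\hS$ has arbitrarily small compact open subgroups normalized by $C$.

\subsection{Independence of translates}

\begin{lemma}\label{L:nub}
No proper open subgroup of $C^\flat$ is normal in $\hS$.
\end{lemma}

\begin{proof}
Work modulo an open subgroup of $C^\flat$ that is normal in $\hS$, so that $C^\flat$ is finite. Choose an open normal subgroup $D_0$ of $C$ with $D_0\cap C^\flat=1$. Let $g_1,\dots,g_n$ be a symmetric generating set of $\Sigma$, and put $D_1=D_0\cap\bigcap_ig_i^{-1}D_0g_i$. Choose $D_2$ open in $C$ and normal in $\hS$ with $D_2\subset D_1C^\flat$.

Then $D_3=D_2\cap D_0$ lies in $D_1C^\flat\cap D_0=D_1$. Hence $g_iD_3g_i^{-1}\subset D_2\cap D_0=D_3$ for all $i$. So $D_3$ is open in $C$ and normal in $\hS$, and it therefore contains $C^\flat$. Thus $C^\flat=1$.
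\end{proof}

Call a sequence $g_n\in\hS$ \textbf{escaping} if $\pi(g_n)=\alpha_na^{j_n}\beta_n$ with $\alpha_n,\beta_n$ bounded and $j_n\to\infty$.

\begin{lemma}\label{L:indep}
Let $D_1,D_2$ be open normal subgroups of $C^\flat$, and let $(g_n)$ be escaping. Then $D_1\cdot g_n^{-1}D_2g_n=C^\flat$ for all large $n$.
\end{lemma}

\begin{proof}
Suppose not. Then there are nontrivial irreducible representations $\tau$ of $C^\flat/D_1$ and $\tau'$ of $C^\flat/D_2$ such that infinitely many $g_n$ carry $\tau$ to $\tau'$. The stabilizer $J$ of $\tau$ in $\hS$ is open, and it contains an escaping sequence. So $\pi(J)\cap G^+$ is open and has unbounded projection to every noncompact simple factor of $G^+$.

By a theorem of Tits \cite{Prasad}, a proper open subgroup of a simply connected, isotropic, simple $\fp$--adic group is compact. Hence $\pi(J)\cap G^+$ surjects onto each noncompact factor. It then meets that factor in an open normal subgroup, and so contains it. Therefore $\pi(J)$ has finite index in $\mathcal{G}$. As $C$ is compact, $J$ has finite index in $\hS$. The intersection of the kernels of the finitely many translates of $\tau$ now contradicts Lemma \ref{L:nub}.
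\end{proof}

\subsection{Choosing the hypersurface}

\begin{prop}\label{P:key}
Let $F\subset\Xi_1\sqcup\Xi_2$ be finite, nonempty, and $C$--invariant, and let $U$ be an open subgroup of $G^+$. There is a spacelike $u\in V(k)\cap k_S^\times Uu_0$ such that $C^\flat x\subset C_ux$ for all $x\in F$.
\end{prop}

\begin{proof}
We reduce to a surjectivity statement for a finite group, then show that one element of $\Sigma_u$ suffices, and finally construct that element.

\emph{Reduction to a finite group.} Let $O_0$ be the pointwise stabilizer of $F$. It is compact, open, and normalized by $C$. Put $e_0=[CO_0:O_0]$. Using the exponential map, choose a compact open subgroup $O\subset O_0$, normalized by $C$, with the following property. For every $u$, each element of $\pi(O)$ preserving the line of $u$ is the $e_0$th power of an element of $\pi(O_0)\cap H_u^+$. Let $\rho$ be the map from $C^\flat O$ onto the finite group $R=C^\flat O/O$. It suffices to arrange that
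\begin{equation}\label{E:goal}
\rho(\hS_u\cap C^\flat O)=R.
\end{equation}
Indeed, given $c\in C^\flat$, there is then some $\lambda\in\hS_u\cap cO$. We have $\pi(\lambda)=\pi(\mu)^{e_0}$ for some $\mu\in\hS_u\cap CO_0$, and $\mu^{e_0}\in O_0$. So $\lambda\mu^{-e_0}$ lies in $C_u$ and acts on $F$ as $c$ does.

\emph{Reduction to one element.} Choose $C_1\subset C^\flat(C\cap O)$ open in $C$ and normal in $\hS$, and take $e$ as in \eqref{E:power}. Let $\wt a\in\hS$ lift $a$. Applying Lemma \ref{L:indep} repeatedly, we find elements $g_i=\wt a^{\,en_i}$, for $1\le i\le|R|$, such that
\[
C^\flat\longrightarrow R^{|R|},\qquad c\longmapsto\big(\rho(g_icg_i^{-1})\big)_i
\]
is onto. Fix $c\in C^\flat$ whose image lists all the elements of $R$. Choose a compact open subgroup $O'$, normalized by $C$, with $g_iO'g_i^{-1}\subset O$ for all $i$.

Shrink $U$ so that it is compact and every $h\in U$ has a lift $\wt h$ with $\wt hg_i\wt h^{-1}\in Og_i$ for all $i$. Let $u\in k_S^\times hu_0$ be rational and spacelike, with $h\in U$. Then $\hS_u$ contains a lift of $hah^{-1}\in H_u^+$. By \eqref{E:power}, the $en_i$th power $h_i$ of this lift lies in $C_1Og_i\subset C^\flat Og_i$.

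Suppose that $\Sigma_u$ contains an element $\lambda\in cO'$. Then $h_i\lambda h_i^{-1}\in\hS_u\cap C^\flat O$, and its image in $R$ is conjugate to $\rho(g_icg_i^{-1})$. So the left side of \eqref{E:goal} meets every conjugacy class of $R$. By Jordan's theorem, it equals $R$. It remains to find such a pair $\lambda,u$.

\emph{Constructing the element.} For each $n$, choose $\sigma_n\in\Sigma$ with $\pi(\sigma_n)\in Ua^n$. The reflections $\sigma_nr_{v_0}\sigma_n^{-1}\in\Sigma$ form an escaping sequence, because $a^nr_{v_0}a^{-n}=a^{2n}r_{v_0}$. Let $\theta=r_v$ be one of them with $n$ large. By construction, $v$ is orthogonal to some $u_1\in Uu_0$. By Lemma \ref{L:indep}, there is $y\in C^\flat$ with $y\in cO'$ and $\theta y\theta\in O'$.

Take any $z\in\Sigma$ of the form $z=yo$ with $o\in O'\cap\theta O'\theta$. Then
\[
\lambda=z\theta z^{-1}\theta=y\cdot o\cdot\theta o^{-1}\theta\cdot\theta y^{-1}\theta\in cO'.
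\]
This element is the product of the reflections in $zv$ and $v$. It therefore lies in $\Sigma_u$ for every spacelike $u\in W=\langle v,zv\rangle^\perp$.

Choose $z_0\in H_{u_1}^+\cap\pi(O'\cap\theta O'\theta)$ that moves the line of $v$ at every $\fp\in S$. Since $\Sigma$ is dense in $\hS$ and $\pi(y)=1$, we can take $\pi(z)$ as close to $z_0$ as we like. Then $W(k_S)$ is close to $\langle v,z_0v\rangle^\perp$, which contains $u_1$. So $W(k_S)$ meets the open set $k_S^\times Uu_0$. Also $\dim W=N-2\ge2$, so $W(\R)$ contains vectors of positive norm. Weak approximation in $W$ gives the required $u$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

We need the germ expansion of Shalika and Harish-Chandra \cite{Shalika,HC}, with Rogawski's computation of the germ at the identity \cite{Rogawski}.

\begin{thm}\label{T:germ}
Let $\mathbf{G}$ be a simply connected simple group over a $\fp$--adic field $E$ of characteristic zero, and let $Y$ be a regular elliptic element of its Lie algebra. There are constants $c_{\mathfrak{o}}(Y)$, indexed by the nilpotent orbits $\mathfrak{o}$, with the following property. For each locally constant, compactly supported $f$ and all sufficiently small $t\in E^\times$,
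\[
\int_{\mathbf{G}(E)}f\big(t^2\Ad(g)Y\big)\,dg=\sum_{\mathfrak{o}}|t|^{-\dim\mathfrak{o}}\,c_{\mathfrak{o}}(Y)\,\mu_{\mathfrak{o}}(f).
\]
Here $\mu_{\mathfrak{o}}$ is an invariant measure on $\mathfrak{o}$, and $\mu_0(f)=f(0)$. The constant $c_0(Y)$ is nonzero and has sign $(-1)^{\mathrm{rank}_E\mathbf{G}}$.
\end{thm}

Let $J$ be an open subgroup of finite index in $\mathcal{G}$. It contains, with finite index, the image of the product of the noncompact simple factors of $\Spin(V)(k_S)$ and of open subgroups of the compact factors. We split integrals over $J$ into cosets of this subgroup and apply Theorem \ref{T:germ} to each noncompact factor. For every locally constant, compactly supported $f$ on $\so(V)(k_S)$ and all large $j$, we obtain
\begin{equation}\label{E:germ}
\sum_{Y\in\cY}\int_Jf\big(b^{2j}\Ad(g)^{-1}Y\big)\,dg=c_J\,f(0)+\sum_la_l(f)A_l^j.
\end{equation}
The last sum is finite, and the $A_l$ are real numbers greater than $1$. The constant $c_J$ is independent of $f$. It is nonzero because all the terms contributing to it have the same sign.

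\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose first that the $M_i$ are nonarithmetic. A hyperbolic manifold with infinitely many maximal totally geodesic subspaces of dimension at least two is arithmetic \cite{BFMS}. So each $M_i$ has finitely many hypersurfaces. Their total volume is positive, and in a finite cover it is multiplied by the degree. Its ratio to $\Vol(M_i)$ is thus the same for $i=1,2$, and the theorem follows.

Otherwise the $M_i$ are standard arithmetic, and we use the notation of \S\ref{S:counts}. Choose $C_0$, open in $C$ and normal in $\hS$, with the same orbits as $C^\flat$ on $\Xi_1$ and $\Xi_2$. This is possible by compactness, since by normality it suffices to check one point of each $\Xi_i$. Let $e$ be the exponent in \eqref{E:power} for $C_0$.

Let $\fg_0\subset\so(V)(k_S)$ consist of the elements whose eigenvalues are bounded by a small constant, chosen so that $\exp(Y/2e)$ converges. This is an open, closed, invariant neighborhood of $0$. For $Y\in\fg_0$, let $s(Y)\in\hS/C_0$ be the $e$th power of any lift of $\exp(Y/e)\in G^+$. By \eqref{E:power}, the map $s$ is well defined. It is continuous, proper, and equivariant under conjugation, it lifts $\exp$, and $s(0)=1$. For a subgroup $D$ with $C_0\subset D\subset C$, put
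\[
\Psi_i(D,j)=\sum_{Y\in\cY}\#\{x\in\Xi_i:s(b^{2j}Y)x\in Dx\}.
\]

We claim that for each large $j$, some $D$ satisfies $\Psi_1(D,j)=\Psi_2(D,j)$. Let $F$ be the set of $x\in\Xi_1\sqcup\Xi_2$ with $s(b^{2j}Y)x\in Cx$ for some $Y\in\cY$. It is finite and $C$--invariant, and it is nonempty for large $j$. Apply Proposition \ref{P:key} with $U$ contained in the image of the pointwise stabilizer of $F$. We get $u\in k_S^\times hu_0$, where $h$ has a lift $\wt h$ fixing $F$ pointwise. Put $D=C_uC_0$. For $x\in F$ we have $C_0x=C^\flat x\subset C_ux$, so $Dx=C_ux$.

Fix $Y\in\cY$, and write $s=s(b^{2j}Y)$ and $\gamma=h\exp(b^{2j}Y)h^{-1}$. Lift $h\exp(b^{2j}Y/e)h^{-1}\in H_u^+$ to $\hS_u$, and take the $e$th power. This gives a lift $\wt\gamma\in\hS_u$ of $\gamma$ that equals $\wt hs\wt h^{-1}$ modulo $C_0$. If $\wt\gamma x\in Cx$, then $\wt h^{-1}x\in F$, and so $x\in F$. For $x\in F$, the element $\wt h$ fixes $Dx$ pointwise. Therefore $\wt\gamma x\in C_ux$ if and only if $sx\in Dx$. The claim now follows from Proposition \ref{P:counts}.

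Next we expand $\Psi_i(D,j)$ for fixed $D$. Let $Z$ be the centralizer of $C/C_0$ in $\hS$. It is open and of finite index, and it normalizes $D$. Write $\hS=\bigsqcup_lZg_l$, and let $\hG_i$ be the closure of $\Gamma_i$. Define
\[
f_i(Y)=\#\{l:s(Y)\in Dg_l\hG_ig_l^{-1}\}\quad\text{for }Y\in\fg_0,
\]
and $f_i=0$ elsewhere. Then $f_i$ is locally constant and compactly supported, and $f_i(0)=[\hS:Z]$. The point $zg_l\hG_i$, with $z\in Z$, satisfies $s(Y)x\in Dx$ exactly when $z^{-1}s(Y)z\in Dg_l\hG_ig_l^{-1}$. Hence
\[
\Psi_i(D,j)=\frac{1}{\vol(\hG_i)}\sum_{Y\in\cY}\int_Zf_i\big(b^{2j}\Ad(\pi(z))^{-1}Y\big)\,dz.
\]
Apply \eqref{E:germ} with $J=\pi(Z)$. For large $j$ we get
\[
\Psi_i(D,j)=c\Vol(M_i)+\sum_la_l(i,D)A_l^j,
\]
where $c\ne0$ is independent of $i$, and each $A_l>1$.

There are only finitely many $D$. So one of them satisfies $\Psi_1(D,j)=\Psi_2(D,j)$ for infinitely many $j$. A nonzero linear combination of exponentials with distinct positive bases has finitely many zeros. The constant terms therefore agree, and $\Vol(M_1)=\Vol(M_2)$.
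\end{proof}

\medskip

\noindent\textbf{Remark 1.} Several ideas above have precedents. Comparing subgroups by the conjugacy classes they meet comes from \cite{Sunada,LMNR}, and its use for totally geodesic subspaces comes from \cite{McR,MMS}. The planes in Proposition \ref{P:pair} are finite analogues of the isospectral pencils of skew matrices of Gordon and Wilson \cite{GW}. The group $C^\flat$ and Lemma \ref{L:nub} are modeled on the nub of an automorphism \cite{Willis}. Lemma \ref{L:indep} is in the spirit of Berger's theorem on Hecke operators for noncongruence subgroups \cite{Berger}. Extracting a volume from the germ at the identity is a familiar device in the trace formula; compare \cite{Kottwitz}.

\medskip

\noindent\textbf{Remark 2.} One can ask whether commensurable orientable manifolds have equal volume whenever their spectra $\bigcup_{n\ge2}\TG_n$ are equal and nonempty. For nonarithmetic manifolds the answer is yes: apply the first paragraph of the last proof to the subspaces of largest dimension. With Theorem \ref{thmB}, this settles the question for $m=3$ and for all even $m$. We have not settled it for nonstandard arithmetic manifolds of odd dimension $m\ge5$. Their subspaces have codimension at least two, and the isometry class of such a subspace does not record its normal holonomy, so the proof of Lemma \ref{L:family} does not apply.

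\end{document}
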